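# Truncated path algebras are transparent from the other side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugas, Huisgen-Zimmermann and Learned showed that, over a truncated path algebra $\Lambda$, the projective dimension of a module is an explicit function of its radical layering. They also determined the finitistic dimensions of $\Lambda$ and the distribution of projective dimensions on its module varieties. We give a short, self-contained proof of these results. Instead of resolving the given left module, we resolve the right modules $\Lambda/J^l$, where $J$ is the radical, and compute one Tor group. Neither skeleta nor the structure theorem for syzygies is needed.

## 1. Introduction and notation

The finitistic dimensions of a finite dimensional algebra are hard to extract from its quiver and relations. A recent preprint [9] announces an algebra for which even the little one is infinite. For monomial algebras they are finite [7, 8], and for truncated path algebras there are exact formulas, due to Dugas, Huisgen-Zimmermann and Learned [4]. The three main results of that paper are its Theorems 5, 11 and 15, in the numbering of the arXiv version. The central one, Theorem 11, expresses the projective dimension of a module through its radical layering.

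The proof in [4] has four stages. One chooses a path basis of the module, called a skeleton, and decomposes the syzygy into path ideals by a theorem of Babson, Huisgen-Zimmermann and Thomas [1]. The path ideals are resolved by an induction on tree modules. A second theorem of [1], on the density of the modules with a given skeleton, shows that the outcome depends only on the radical layering. Finally, the critical paths of the skeleton are compared with the layers. The later treatments known to us, such as [3, Theorem 2.3] and [2, Section 4], rest on the same decomposition of the syzygy.

Our purpose is to obtain all three theorems without decomposing any syzygy of the module in question.

- Theorem 3 gives the projective dimension of an arbitrary module from a projective cover. Its proof takes three short steps and involves no bases of the module and no geometry. The layering formula, the projective dimensions of path ideals [4, Theorem 5], and the finitistic dimensions follow in a few lines each.
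- Theorems 9 and 10 are [4, Theorems 11 and 15]. The geometry they require is elementary and is proved in Observation 8.

The principle of computing projective dimensions from $\operatorname{Tor}_1$ against the syzygies of a fixed right module is taken from Goodearl and Huisgen-Zimmermann [5, Theorem 2.6 and Proposition 3.1], who refer in turn to Igusa and Zacharia [8]. The recursion in Step 1 below is also known; see [4, Lemma 8] and [2, Section 4]. What we add is that, for the test module $\bigoplus_l \Lambda/J^l$, these Tor groups lead directly to the radical layers. The modules $T_j$ of Corollary 6 and the outline of the proof of Theorem 10 come from [4], and the affine space in Observation 8 appears in [6, Observation 4.2]. None of the results of these papers is assumed.

Throughout, $K$ is a field, $Q$ a finite quiver with vertices $e_1,\dots,e_n$, and $L\ge 1$ an integer. We put $N=L+1$ and $\Lambda=KQ/I$, where $I$ is generated by the paths of length $N$. The radical of $\Lambda$ is $J$, and $S_i=\Lambda e_i/Je_i$. The product $pq$ means "$p$ after $q$". Paths are taken in $Q$ and may have any length; those of length at most $L$ form a basis of $\Lambda$. Let $c_i$ be the supremum of the lengths of the paths starting in $e_i$. As in [4], we call $e_i$ and $S_i$ *cyclebound* if $c_i=\infty$, that is, if some path leads from $e_i$ to an oriented cycle.

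Modules are left modules unless stated otherwise, and $\Omega$ denotes the kernel of a projective cover. The little and big finitistic dimensions, $\operatorname{findim}\Lambda$ and $\operatorname{Findim}\Lambda$, are the suprema of the finite projective dimensions of the finitely generated modules and of all modules, respectively. We set $\sup\varnothing=0$ and $\operatorname{pdim}0=0$. Tensoring a minimal projective resolution with $\Lambda/J$ gives the standard criterion, valid for every module $M$ and all $m\ge0$:
$$\operatorname{pdim}M>m\iff \operatorname{Tor}^\Lambda_{m+1}(\Lambda/J,M)\ne0. \tag{1}$$

## 2. Reading the homological dimensions from the right

We begin with the numerical function of [4, Definition 4].

**Definition 1.** For $1\le l\le L$ and an integer $c\ge0$, set
$$\deg_l(c)=\Big\lfloor \frac cN\Big\rfloor+\Big\lfloor \frac{c+l}N\Big\rfloor,\qquad \deg_l(\infty)=\infty .$$
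The *weight* of the pair $(i,l)$ is $w(i,l)=1+\deg_l(c_i)$. Whenever a weight occurs, it is understood that $1\le l\le L$.

The degree counts how many strides, of lengths $N-l,\ l,\ N-l,\ l,\dots$ in turn, fit into a path of length $c$. Let $\lambda_m(l)$ be the total length of the first $m$ strides, so that $\lambda_0(l)=0$.

**Observation 2.**

(a) *A path of length $\lambda_m(l)$ starts in $e_i$ if and only if $w(i,l)>m$.*

(b) *If a path of length $k\ge0$ leads from $e_j$ to $e_i$, and $l\le l'+k$, then $w(i,l)\le w(j,l')$. In particular, $w(i,l)$ is nondecreasing in $l$.*

*Proof.* (a) The numbers $\lambda_1(l)<\lambda_2(l)<\cdots$ are the positive integers congruent to $0$ or $-l$ modulo $N$. Exactly $\deg_l(c_i)$ of them are at most $c_i$.

(b) We have $c_j\ge c_i+k$. Hence $c_j\ge c_i$ and $c_j+l'\ge c_i+l$. ∎

The next theorem carries all of the homological work.

**Theorem 3.** *Let $M=P/C$, where $P$ is projective, not necessarily finitely generated, and $C\subseteq JP$. Then*
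$$\operatorname{pdim}M=\sup\{\,w(i,l)\mid e_i(C\cap J^lP)\ne0\,\}.$$

*Proof.* Consider the right modules
$$E(i,l)=e_i\Lambda/e_iJ^l,\qquad E=\bigoplus_{1\le i\le n,\ 1\le l\le L}E(i,l).$$

*Step 1. The syzygies of $E$.* Sorting paths by their terminal subpaths of length $N-l$ gives
$$\Omega E(j,N-l)=e_jJ^{N-l}=\bigoplus_p p\Lambda,$$
where $p$ runs through the paths of length $N-l$ ending in $e_j$. If $p$ starts in $e_i$, then $p\Lambda\cong E(i,l)$, because a path $q$ ending in $e_i$ satisfies $pq=0$ precisely when its length is at least $l$. Now $\lambda_{m+1}(l)=(N-l)+\lambda_m(N-l)$. So induction on $m$, by concatenation of paths, yields
$$\Omega^mE\cong\bigoplus_{i,l}E(i,l)^{a_m(i,l)},$$
where $a_m(i,l)$ is the number of paths of length $\lambda_m(l)$ starting in $e_i$. By Observation 2(a), $a_m(i,l)\neq0$ if and only if $w(i,l)>m$.

*Step 2. The Tor groups.* Put $H(i,l)=\operatorname{Tor}^\Lambda_1(E(i,l),M)$. Since $\Lambda/J$ is a direct summand of $E$, criterion (1) shows that $\operatorname{pdim}M>m$ if and only if
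$$\operatorname{Tor}^\Lambda_{m+1}(E,M)\cong\operatorname{Tor}^\Lambda_1(\Omega^mE,M)\neq0.$$
By Step 1, this says that $H(i,l)\ne0$ for some pair of weight greater than $m$. Thus
$$\operatorname{pdim}M=\sup\{\,w(i,l)\mid H(i,l)\ne0\,\}. \tag{2}$$
Tensoring $0\to C\to P\to M\to0$ with $E(i,l)$, we find
$$H(i,l)\cong\ker\big(e_iC/e_iJ^lC\to e_iP/e_iJ^lP\big)=e_i(C\cap J^lP)\big/e_iJ^lC .$$

*Step 3. The denominator may be dropped.* It remains to show that a pair with $e_i(C\cap J^lP)\ne0$ and $H(i,l)=0$ has weight at most $\operatorname{pdim}M$. For such a pair, $e_iJ^lC\ne0$. By Nakayama's lemma, $C$ is generated by those $e_jC$ for which $e_j(C/JC)\ne0$. Hence a path of length at least $l$ leads from one of these $e_j$ to $e_i$. But $e_j(C/JC)\cong H(j,1)$, so Observation 2(b) and (2) give
$$w(i,l)\le w(j,1)\le\operatorname{pdim}M. \qquad ∎$$

Now let $M$ be finitely generated. Its *radical layering* is the sequence $\mathbb S=\mathbb S(M)$ of semisimple modules $\mathbb S_l=J^lM/J^{l+1}M$, for $0\le l\le L$, taken up to isomorphism. Let $P$ be a projective cover of $\mathbb S_0$, and hence of $M$. Write

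- $s(i,l)$ for the multiplicity of $S_i$ in $\mathbb S_l$;
- $s(i,l)+r(i,l)$ for the multiplicity of $S_i$ in $J^lP/J^{l+1}P$.

The numbers $r(i,l)$ depend only on $\mathbb S$. They are nonnegative, because each layer of $P$ maps onto the corresponding layer of $M$, and $r(i,0)=0$.

**Corollary 4.** *For a finitely generated module $M$,*
$$\operatorname{pdim}M=\sup\{\,w(i,l)\mid r(i,l)\ne0\,\}.$$
*This is finite if and only if $r(i,l)=0$ for all cyclebound $e_i$ and all $l$, that is, if and only if each cyclebound simple has the same composition multiplicity in $P$ as in $M$. The cyclebound simples are exactly the simples of infinite projective dimension.*

*Proof.* Write $M=P/C$. From $J^lM\cong J^lP/(C\cap J^lP)$ we obtain
$$\dim e_i(C\cap J^lP)=\sum_{k\ge l}r(i,k). \tag{3}$$
Since $w(i,l)$ is nondecreasing in $l$, the formula follows from Theorem 3. The finiteness criterion holds because $w(i,l)=\infty$ exactly when $e_i$ is cyclebound. For the last claim, apply it to $M=S_i$, noting that $Je_i$ has a cyclebound composition factor if and only if $e_i$ is cyclebound. ∎

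We grade $\Lambda$ by path length. Part (b) of the next corollary is [4, Theorem 5].

**Corollary 5.**

(a) *Let $M=\bigoplus_k M_k$ be a finite dimensional graded module generated by $M_0$, and let $0\ne x\in e_iM_l$ with $l\ge1$. Then*
$$\operatorname{pdim}(M/\Lambda x)=\max\{\operatorname{pdim}M,\ w(i,l)\}.$$

(b) *If $q$ is a path of length $l$ ending in $e_i$, with $1\le l\le L$, then $\operatorname{pdim}\Lambda q=\deg_l(c_i)$. This is finite if and only if $e_i$ is not cyclebound. If $q'$ also ends in $e_i$ and has length $l'$ with $l\le l'\le L$, then*
$$\operatorname{pdim}\Lambda q\le\operatorname{pdim}\Lambda q'\le1+\operatorname{pdim}\Lambda q .$$

*Proof.* (a) The radical layers of $M$ and $M/\Lambda x$ are given by their homogeneous components. Passing from $M$ to $M/\Lambda x$ therefore preserves the top and increases $r(j,k)$ by $\dim e_j(\Lambda x)_k$. This increment is positive for $(j,k)=(i,l)$. Whenever it is positive, a path of length $k-l$ leads from $e_i$ to $e_j$, so $w(j,k)\le w(i,l)$ by Observation 2(b). Now apply Corollary 4.

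(b) Let $q$ start in $e$. By (a), $\Lambda e/\Lambda q$ has projective dimension $1+\deg_l(c_i)$, and its syzygy is $\Lambda q$. The remaining claims are immediate from Definition 1. ∎

Let $\epsilon$ be the sum of the vertices that are not cyclebound. No path leads from such a vertex to a cyclebound one, so $\epsilon J$ is a left ideal. Put
$$T_j=\Lambda e_j/\epsilon Je_j.$$
This is a *tree module* in the sense of [4], namely a quotient of $\Lambda e_j$ by a left ideal generated by paths of positive length.

**Corollary 6.** *The big and little finitistic dimensions are finite, and*
$$\operatorname{Findim}\Lambda=\operatorname{findim}\Lambda=\max_j\operatorname{pdim}T_j=\sup\{\,w(i,l)\mid c_i<\infty,\ e_iJ^l\ne0\,\}.$$

*Proof.* If $\operatorname{pdim}M<\infty$, every pair occurring in Theorem 3 satisfies $c_i<\infty$ and $e_iJ^l\neq0$. So the last expression, which is finite, bounds $\operatorname{Findim}\Lambda$. For $M=T_j$, the space $e_i(C\cap J^lP)$ equals $e_iJ^le_j$ if $c_i<\infty$, and is zero otherwise. Hence the bound equals $\max_j\operatorname{pdim}T_j$. ∎

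**Example 7.** Let $L=2$, and let $Q$ be the quiver $1\to2\to\cdots\to7$ with a loop attached at the vertex $1$. The weights are as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $c_i$ | $\infty$ | 5 | 4 | 3 | 2 | 1 | 0 |
| $w(i,1)$ | $\infty$ | 4 | 3 | 3 | 2 | 1 | 1 |
| $w(i,2)$ | $\infty$ | 4 | 4 | 3 | 2 | 2 | 1 |

The module $T_1$ is uniserial, with three composition factors $S_1$. Its nonzero numbers $r(i,l)$ sit at $(2,1)$, $(2,2)$ and $(3,2)$. Thus $\operatorname{pdim}T_1=4=\operatorname{findim}\Lambda$.

## 3. Projective dimensions on the module varieties

In this section $K$ is infinite. For a finite field, the varieties are to be read over its algebraic closure; this is harmless, since the formulas of Section 2 do not involve $K$.

Let $\mathbf{Mod}_d(\Lambda)$ be the affine variety of $\Lambda$-module structures on $K^d$. Its $\operatorname{GL}_d$-orbits are the isomorphism classes of $d$-dimensional modules. For a sequence $\mathbb S=(\mathbb S_0,\dots,\mathbb S_L)$ of semisimple modules of total dimension $d$, let $\mathbf{Mod}(\mathbb S)$ be the set of points with radical layering $\mathbb S$. We call $\mathbb S$ *realizable* if this set is nonempty.

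Write $\mathbb S'\ge\mathbb S$ if the two sequences have the same direct sum and $\bigoplus_{l\le k}\mathbb S_l$ is a direct summand of $\bigoplus_{l\le k}\mathbb S'_l$ for every $k$. For modules $M$ and $M'$ of the same dimension, $\mathbb S(M')\ge\mathbb S(M)$ amounts to
$$\dim e_iJ^lM'\le\dim e_iJ^lM\qquad\text{for all } i \text{ and all } l\ge0 .$$

We need the following familiar facts.

**Observation 8.** *Let $\mathbb S$ be realizable, of total dimension $d$.*

(a) *Upper bounds on the numbers $\dim e_iJ^lM$ define closed subsets of $\mathbf{Mod}_d(\Lambda)$, and lower bounds define open subsets. In particular, $\{M\mid\mathbb S(M)\ge\mathbb S\}$ is closed and contains $\mathbf{Mod}(\mathbb S)$ as a relatively open subset.*

(b) *$\mathbf{Mod}(\mathbb S)$ is irreducible.*

(c) *For any submodule $X$ of a module $M$, the orbit closure of $M$ contains $X\oplus M/X$.*

*Proof.* (a) The number $\dim e_iJ^lM$ is the rank of the block row formed by the matrices of the paths of length $l$ ending in $e_i$.

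(b) Fix a decomposition $K^d=\bigoplus V_{i,l}$ with $\dim V_{i,l}=s(i,l)$, and let $e_i$ act as the projection onto $\bigoplus_lV_{i,l}$. Consider the representations of $Q$ in which each arrow from $e_i$ to $e_j$ maps each $V_{i,l}$ into $\bigoplus_{k>l}V_{j,k}$. Paths of length $N$ act as zero on them, so they form an affine space $Z\subseteq\mathbf{Mod}_d(\Lambda)$. All points of $Z$ have layering $\ge\mathbb S$, whence $Z\cap\mathbf{Mod}(\mathbb S)$ is open in $Z$ by (a). Every module with layering $\mathbb S$ has a copy in $Z$, as one sees by choosing complements of $e_iJ^{l+1}M$ in $e_iJ^lM$. Thus $\mathbf{Mod}(\mathbb S)$ is the image of the irreducible variety $\operatorname{GL}_d\times(Z\cap\mathbf{Mod}(\mathbb S))$.

(c) In a basis adapted to $X$, the action on $M$ is block triangular. Conjugation by a diagonal matrix multiplies the off-diagonal blocks by any given $t\ne0$, and $t=0$ gives $X\oplus M/X$. ∎

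The *generic projective dimension* of an irreducible subvariety is the value of $\operatorname{pdim}$ on a dense open subset. It exists, because the finitely many locally closed sets $\mathbf{Mod}(\mathbb S)$ cover $\mathbf{Mod}_d(\Lambda)$ and $\operatorname{pdim}$ is constant on each of them by Corollary 4. The *generic finitistic dimension* of $\Lambda$ is the supremum of the finite generic projective dimensions of the irreducible components of all the $\mathbf{Mod}_d(\Lambda)$.

**Theorem 9** ([4, Theorem 11]). *Let $\mathbb S$ be realizable.*

(1) *The projective dimension has a constant value $\operatorname{pdim}\mathbb S$ on $\mathbf{Mod}(\mathbb S)$. This value is the generic projective dimension of the irreducible variety $\overline{\mathbf{Mod}(\mathbb S)}$.*

(2) *If $\operatorname{pdim}\mathbb S>0$, then*
$$\operatorname{pdim}\mathbb S=1+\sup\{\deg_l(c_i)\mid r(i,l)\ne0\}.$$
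*Moreover, $\operatorname{pdim}\mathbb S$ is finite if and only if every simple module of infinite projective dimension has the same multiplicity in $\bigoplus_l\mathbb S_l$ as in a projective cover of $\mathbb S_0$.*

(3) *The generic finitistic dimension of $\Lambda$ equals $\operatorname{findim}\Lambda$. It is attained by a tree module whose orbit closure is an irreducible component of its module variety.*

*Proof.* Parts (1) and (2) follow from Corollary 4 and Observation 8(a),(b).

For (3), use Corollary 6 to choose $T=T_j$ with $\operatorname{pdim}T=\operatorname{findim}\Lambda$, and put $d=\dim T$. The points $M\in\mathbf{Mod}_d(\Lambda)$ satisfying
$$\dim e_iM\ge\dim e_iT\quad\text{and}\quad\dim e_iJM\ge\dim e_iJT\qquad\text{for all }i$$
form an open set containing $T$. Such an $M$ has the same composition factors as $T$, and its top embeds in $T/JT=S_j$. Hence its top is $S_j$, and $JM$ has the same composition factors as $JT$. So $M$ is a quotient of $\Lambda e_j$ with $\epsilon JM=0$, that is, a quotient of $T$. Comparing dimensions gives $M\cong T$.

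The orbit of $T$ is therefore open. Being irreducible, it is dense in an irreducible component, whose generic projective dimension is $\operatorname{findim}\Lambda$. No finite generic projective dimension can be larger. ∎

We conclude with the full range of values on the closure of $\mathbf{Mod}(\mathbb S)$.

**Theorem 10** ([4, Theorem 15]). *For realizable $\mathbb S$, the following sets coincide:*
$$\begin{aligned}
\mathcal A&=\{\operatorname{pdim}M\mid M\in\overline{\mathbf{Mod}(\mathbb S)}\},\\
\mathcal B&=\{\operatorname{pdim}\mathbb S'\mid\mathbb S'\ge\mathbb S,\ \mathbb S'\text{ realizable}\},\\
\mathcal C&=\{\operatorname{pdim}\mathbb S\}\cup\{w(i,l)\mid l\ge1,\ s(i,l)>0,\ w(i,l)>\operatorname{pdim}\mathbb S\}.
\end{aligned}$$

*Proof.* The inclusion $\mathcal A\subseteq\mathcal B$ follows from Observation 8(a).

To prove $\mathcal B\subseteq\mathcal C$, let $\mathbb S'\ge\mathbb S$ be realizable, with associated numbers $s'$ and $r'$. A projective cover of $\mathbb S'_0$ has the form $P\oplus U$, where $P$ is a projective cover of $\mathbb S_0$. If $u(i,l)$ denotes the multiplicity of $S_i$ in $J^lU/J^{l+1}U$, then
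$$r'(i,l)=r(i,l)+u(i,l)+s(i,l)-s'(i,l). \tag{4}$$
Summing over the layers from $l$ on and using $\mathbb S'\ge\mathbb S$, we get $\sum_{k\ge l}r'(i,k)\ge\sum_{k\ge l}r(i,k)$. By (3) and Theorem 3, $\operatorname{pdim}\mathbb S'\ge\operatorname{pdim}\mathbb S$.

Suppose this inequality is strict. By Corollary 4, $\operatorname{pdim}\mathbb S'=w(i,l)$ for some pair with $r'(i,l)>0$ and $r(i,l)=0$. If $s(i,l)>0$, we are done. Otherwise (4) forces $u(i,l)>0$, so a path of length $l$ leads to $e_i$ from a vertex $e_j$ with $s'(j,0)>s(j,0)$. The total multiplicities of $S_j$ in $\mathbb S$ and $\mathbb S'$ agree, so $s(j,k)>s'(j,k)$ for some $k\ge1$. Then $r'(j,k)>0$ by (4), and Corollary 4 and Observation 2(b) give
$$w(j,k)\le\operatorname{pdim}\mathbb S'=w(i,l)\le w(j,k).$$
Since $s(j,k)>0$, this shows $\operatorname{pdim}\mathbb S'\in\mathcal C$.

Finally we prove $\mathcal C\subseteq\mathcal A$. Clearly $\operatorname{pdim}\mathbb S\in\mathcal A$. Suppose that $l\ge1$, $s(i,l)>0$ and $w(i,l)>\operatorname{pdim}\mathbb S$. Take a module with layering $\mathbb S$, and let $M$ be the graded module associated with its radical filtration. Then $M$ is generated in degree $0$ and again has layering $\mathbb S$. Choose $0\ne x\in e_iM_l$ and put $X=\Lambda x$. Corollary 5(a) gives $\operatorname{pdim}M/X=w(i,l)$. The sequence $0\to X\to M\to M/X\to0$ then gives
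$$\operatorname{pdim}X\le\max\{\operatorname{pdim}M,\ \operatorname{pdim}M/X\}=w(i,l).$$
Thus $X\oplus M/X$ has projective dimension $w(i,l)$, and it lies in $\overline{\mathbf{Mod}(\mathbb S)}$ by Observation 8(c). ∎

**Example 7 revisited.** Let $\mathbb S=(S_3,S_4,S_5)$, the layering of $\Lambda e_3$. The projective dimensions attained on $\overline{\mathbf{Mod}(\mathbb S)}$ are $0$, $w(5,2)=2$ and $w(4,1)=3$. They are realized by $\Lambda e_3$, $J^2e_3\oplus\Lambda e_3/J^2e_3$ and $Je_3\oplus S_3$, respectively. The value $1$ does not occur.

## References

1. E. Babson, B. Huisgen-Zimmermann and R. Thomas, *Generic representation theory of quivers with relations*, J. Algebra 322 (2009), 1877–1918; arXiv:1407.2673.
2. M. Barrios, G. Mata and G. Rama, *Igusa-Todorov $\phi$ function for truncated path algebras*, arXiv:1707.04774.
3. A. Dugas and B. Huisgen-Zimmermann, *Strongly tilting truncated path algebras*, arXiv:1407.2690.
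4. A. Dugas, B. Huisgen-Zimmermann and J. Learned, *Truncated path algebras are homologically transparent*, arXiv:1407.2672.
5. K. R. Goodearl and B. Huisgen-Zimmermann, *Repetitive resolutions over classical orders and finite dimensional algebras*, arXiv:1407.2321.
6. K. R. Goodearl and B. Huisgen-Zimmermann, *Closures in varieties of representations and irreducible components*, arXiv:1801.09168.
7. E. L. Green, E. Kirkman and J. Kuzmanovich, *Finitistic dimensions of finite dimensional monomial algebras*, J. Algebra 136 (1991), 37–50.
8. K. Igusa and D. Zacharia, *Syzygy pairs in a monomial algebra*, Proc. Amer. Math. Soc. 108 (1990), 601–604.
9. OpenAI, *An algebra of infinite little finitistic dimension*, preprint, September 2026, github.com/openai/math.
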